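\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{^{\langle r-1\rangle}}
\newcommand{\ps}{^{\langle s-1\rangle}}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[The $r$-Hunter-Saxton equation on an interval]{The $r$-Hunter-Saxton equation on an interval: global well-posedness, approximation and the limit $r\to\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
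We prove that the $r$-Hunter-Saxton equation on an interval has exactly one global conservative weak solution for every $1<r<\infty$ and every initial velocity in $W^{1,r}_0$. The piecewise linear solutions of Cotter, Deasy and Pryer continue through all collisions and approximate every such solution. We find optimal upper and lower bounds for the blow-up time in terms of the extreme initial slopes. Finally, we identify the limit $r\to\infty$ and show that it is a globally minimising geodesic of the $W^{1,\infty}$ metric.
\end{abstract}

\maketitle

\section{Introduction}

The Hunter-Saxton (HS) equation models orientation waves in nematic liquid crystals \cite{HS}. It is also the geodesic equation of the homogeneous $H^1$ metric on a group of diffeomorphisms \cite{L1}. Its solutions lose Lipschitz regularity in finite time, after which there are many weak continuations. Global weak solutions were constructed in \cite{BC,L2}, among other works. On the line, those that obey the local conservation law for the energy are known to be unique \cite{GH,GLW}.

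Cotter, Deasy and Pryer \cite{CDP} replaced the quadratic Lagrangian by $\frac1r\int|u_x|^r\diff x$ and obtained the $r$-Hunter-Saxton ($r$-HS) equation. On the unit interval its integrated form is
\begin{equation}\label{eq:rHS}
\left(|u_x|^{r-2}u_x\right)_t+\left(u|u_x|^{r-2}u_x\right)_x=\frac1r|u_x|^r+c(t),\qquad u(0,t)=u(1,t)=0,
\end{equation}
where the multiplier $c$ is one of the unknowns. Their main theorem states that piecewise linear functions, whose nodes follow a certain Hamiltonian system, are weak solutions of \eqref{eq:rHS}. This applies until two nodes collide. They asked whether such functions approximate other solutions, what the limit $r\to\infty$ is, and whether that limit is global, preserves $\|u_x\|_\infty$ and generates geodesics.

On the line and the half-line one has $c=0$, and much more is known. There the equation is formally equivalent to a generalised Proudman-Johnson equation. Bauer, Lu and Maor \cite{BLM} showed that its flow on the line becomes linear after taking the $r$-th root of the Jacobian, and so answered the questions about $r\to\infty$ in that setting. Conservative solutions on the half-line are studied in \cite{CS,ACHS}. As the corrected version of \cite{BLM} points out, the equivalence fails on a compact domain. The root of the Jacobian then moves on the unit sphere of $L^r$; see also \cite{BLLM}. Formally, $c$ is a multiple of $\int u_x^2\big/\int|u_x|^{2-r}$ \cite{Lu}. For $r>2$ the denominator may be infinite, even for smooth $u$, and for $r<2$ the numerator is not controlled by the energy.

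In this paper we solve the problem on the interval for all exponents and all data of finite energy. For $1<r<\infty$ and $u_0\in W^{1,r}_0(0,1)$, a global conservative weak solution exists, is unique and depends continuously on $u_0$ (Theorems \ref{thm:exist}--\ref{thm:stab}). The theorem of \cite{CDP} is the case of piecewise linear data before the first collision. The key to uniqueness is to compare two solutions not at equal times, but at the moments when their slopes vanish on the same particle. With this parametrisation the singular term obeys a Lipschitz estimate.

We then answer the questions about $r\to\infty$ for all Lipschitz data (Theorems \ref{thm:limit} and \ref{thm:props}). On the line, each particle keeps its slope in the limit \cite{BLM}. On the interval, all slopes of modulus below a threshold $\theta(t)$ are replaced by $-\theta(t)$. The limit is global, preserves $\|u_x\|_\infty$ and minimises length, but in general it does not solve the limiting system proposed in \cite{CDP}.

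Section \ref{sec:char} defines conservative solutions and the characteristic system, and Section \ref{sec:mult} determines the multiplier. Section \ref{sec:weak} contains the well-posedness theory. Piecewise linear solutions and the blow-up time are treated in Section \ref{sec:linear}, and the limit $r\to\infty$ in Section \ref{sec:limit}. We close with some remaining questions in Section \ref{sec:outlook}.

\section{The $r$-Hunter-Saxton equation and its characteristics}\label{sec:char}

Throughout, $s=r/(r-1)$ and $z^{\langle\nu\rangle}=|z|^\nu\sgn z$, so the maps $z\mapsto z\pr$ and $z\mapsto z\ps$ are mutually inverse. Spatial integrals without limits are over $(0,1)$. We write $p=u_x\pr$ and $e=|u_x|^r$, with initial values $p_0$ and $e_0$, and put $E=\int e_0$.

\begin{definition}[Conservative weak solution]
Let $u_0\in W^{1,r}_0(0,1)$. A function $u\in C([0,1]\times[0,\infty))\cap L^\infty_\loc([0,\infty);W^{1,r}_0)$ with $u(\cdot,0)=u_0$ is a conservative weak solution, with multiplier $c\in L^1_\loc[0,\infty)$, if
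\begin{align}
\int_0^\infty\!\!\int \Big(p(\psi_t+u\psi_x)+\Big(\frac er+c\Big)\psi\Big)\diff x\diff t+\int p_0\psi(x,0)\diff x&=0,\label{eq:weak}\\
\int_0^\infty\!\!\int \Big(e(\psi_t+u\psi_x)+scu_x\psi\Big)\diff x\diff t+\int e_0\psi(x,0)\diff x&=0\label{eq:energy}
\end{align}
for all $\psi\in C^1_c([0,1]\times[0,\infty))$.
\end{definition}

Equation \eqref{eq:weak} is the weak form of \eqref{eq:rHS}. Equation \eqref{eq:energy} is the energy law $e_t+(ue)_x=scu_x$, which is obtained formally by multiplying \eqref{eq:rHS} by $su_x$.

If $X(\xi,t)$ is the flow of $u$, we shall write $X_\xi=|f|^r$, as in \cite{L1,BLM}, and $p\circ X=g/f\pr$. Then \eqref{eq:rHS} formally becomes $rf_t=g\ps$, $g_t=cf\pr$. It is useful to allow an arbitrary parameter $\tau\ge0$ in place of time. By a \emph{pair} we mean two locally absolutely continuous functions $\alpha,\beta$ of $\tau$ that vanish at $0$. To a pair we associate the planar system
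\begin{equation}\label{eq:sys}
rf'=g\ps\alpha',\qquad sg'=-f\pr\beta'.
\end{equation}
The physical parametrisation is $\alpha=t$, $\beta=-s\int_0^tc$. A pair is \emph{normalised} if $\alpha$ and $\beta$ are nondecreasing and $\alpha+\beta=\tau$. Set
\[
J=|f|^r,\qquad H=|g|^s,\qquad K=fg,\qquad V=f\pr g\ps,\qquad \rho=J+H.
\]
Then $|V|\le\rho$ and
\begin{equation}\label{eq:JHK}
J'=V\alpha',\qquad H'=-V\beta',\qquad K'=\tfrac1rH\alpha'-\tfrac1sJ\beta'.
\end{equation}
System \eqref{eq:sys} is half-linear in the sense of \cite{DR}. The usual Riccati variables $p=g/f\pr$ and $q=f/g\ps$ satisfy, where they are defined,
\begin{align}
sp'&=-\beta'-|p|^s\alpha', & (\log J)'&=p\ps\alpha', & V&=p\ps J,\label{eq:ricp}\\
rq'&=\alpha'+|q|^r\beta', & (\log H)'&=-q\pr\beta', & V&=q\pr H.\label{eq:ricq}
\end{align}

We shall use two symmetries. The \emph{scaling} $(f,g)\mapsto(\mu f,\mu\pr g)$, $\mu\in\R$, preserves solutions and multiplies $J,H,K,V$ by $|\mu|^r$. Every point of the plane is obtained in this way, with $|\mu|^r\le\rho$, from a point of $\Sigma=\Sigma_1\cup\Sigma_2$, where
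\[
\Sigma_1=\{(1,\eta):|\eta|\le1\},\qquad\Sigma_2=\{(\eta,1):|\eta|\le1\}.
\]
The \emph{duality} $(r,f,g,\alpha,\beta)\mapsto(s,g,-f,\beta,\alpha)$ also preserves solutions, and changes the sign of $V$. It is an instance of the correspondence between geodesics on dual unit spheres used by \'Alvarez Paiva \cite{AP}.

\begin{lemma}[The planar flow]\label{lem:flow}
For every pair and every initial value, \eqref{eq:sys} has a unique global solution. For normalised pairs, the solution depends continuously on the initial value and on the pair, with respect to locally uniform convergence. Moreover, for such pairs $V$ is locally absolutely continuous, $\int_0^T|V'|\diff\tau\le C(r,T)\rho(0)$, and almost everywhere
\begin{equation}\label{eq:Vprime}
V'=\mathbf 1_{\{fg\ne0\}}\Big(\tfrac1s|f|^{r-2}|g|^{2s-2}\alpha'-\tfrac1r|f|^{2r-2}|g|^{s-2}\beta'\Big).
\end{equation}
\end{lemma}

\begin{proof}
Local solutions exist by Carath\'eodory's theorem. Since $|\rho'|\le(|\alpha'|+|\beta'|)\rho$, they are global, and they vanish either everywhere or nowhere. Away from the origin one of \eqref{eq:ricp}, \eqref{eq:ricq} applies. The Riccati equations are locally Lipschitz, so the solution is unique. If normalised pairs converge locally uniformly, their derivatives converge weakly-$*$. Continuous dependence therefore follows from the Arzel\`a-Ascoli theorem and uniqueness.

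By scaling and restarting, it suffices to prove the claims about $V$ for data in $\Sigma$, on a short interval whose length depends only on $r$. For data in $\Sigma_1$, the functions $f$ and $g$ are uniformly bounded and Lipschitz there, $f\ge\frac12$, and $g$ is monotone. Hence $f\pr$ is Lipschitz, while $g\ps$ is bounded, monotone and absolutely continuous. For data in $\Sigma_2$ the roles are exchanged. Formula \eqref{eq:Vprime} is the chain rule where $fg\ne0$, and $V'=0$ almost everywhere on $\{V=0\}$.
\end{proof}

\section{Determination of the multiplier}\label{sec:mult}

In this section we fix nonzero functions $f_0\in L^r(0,1)$ and $g_0\in L^s(0,1)$ with $\int f_0\pr g_0\ps=0$. Given a pair, we solve \eqref{eq:sys} from $(f_0(\xi),g_0(\xi))$ for each $\xi$. The pair is \emph{admissible} if
\[
G(\tau):=\int V(\xi,\tau)\diff\xi=0\qquad\text{for all }\tau\ge0.
\]
This will be the boundary condition $u(1,t)=0$. By \eqref{eq:JHK}, an admissible pair conserves $\int J$ and $\int H$, so we may restart the problem at any $\tau$. We call $\tau$ \emph{degenerate} if $fg=0$ for almost every $\xi$ at that instant.

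\begin{lemma}[Existence of an admissible pair]\label{lem:pair}
There is a normalised admissible pair.
\end{lemma}

\begin{proof}
We use the switching approximation of a sliding motion \cite{F}. Fix $h>0$. On $[jh,(j+1)h]$ take $(\alpha',\beta')=(1,0)$ if $G(jh)\le0$, and $(\alpha',\beta')=(0,1)$ otherwise. By \eqref{eq:Vprime}, $G$ is nondecreasing on this interval in the first case and nonincreasing in the second. By scaling, $V/\rho(0)$ has a modulus of continuity $\omega_T$ on $[0,T]$ that is independent of the initial value and of the normalised pair. Induction on $j$ gives $|G|\le\omega_T(h)\int\rho(\xi,0)\diff\xi$ on $[0,T]$. Along some sequence $h\to0$ the pairs converge locally uniformly. The limit is admissible by Lemma \ref{lem:flow} and dominated convergence.
\end{proof}

\begin{lemma}[Monotonicity]\label{lem:sign}
Every admissible pair satisfies $\alpha'\beta'\ge0$ almost everywhere. If the pair is normalised, then $\alpha(\tau)\to\infty$ as $\tau\to\infty$, and for almost every $\tau$ we have $\alpha'>0$, $\beta'>0$ and $\int V'\diff\xi=0$.
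\end{lemma}

\begin{proof}
Suppose that $\alpha'\beta'<0$ at a common Lebesgue point of $\alpha'$ and $\beta'$, and restart there. By duality we may assume $r\ge2\ge s$. By the symmetry $(f,g,\alpha,\beta)\mapsto(f,-g,-\alpha,-\beta)$ we may assume $\alpha'(0)>0>\beta'(0)$. Uniformly for data $(f_0,g_0)\in\Sigma$,
\[
f=f_0+\tau\big(\tfrac1r\alpha'(0)g_0\ps+o(1)\big),\qquad g=g_0+\tau\big(\tfrac1s|\beta'(0)|f_0\pr+o(1)\big).
\]
Write
\[
\frac{V(\tau)-V(0)}\tau=g_0\ps\,\frac{f\pr-f_0\pr}\tau+f\pr\,\frac{g\ps-g_0\ps}\tau.
\]
As $\tau\downarrow0$, the first term is uniformly bounded and has a nonnegative limit. The second is nonnegative on $\Sigma_1$ and uniformly bounded on $\Sigma_2$. It has a limit in $[0,\infty]$, which is positive unless $f_0=0$. Scaling and Fatou's lemma give $\liminf G(\tau)/\tau>0$, a contradiction.

Now let the pair be normalised. Lemma \ref{lem:flow} and Fubini's theorem give $\int V'\diff\xi=0$ for almost every $\tau$. By \eqref{eq:Vprime}, almost every $\tau$ with $\alpha'\beta'=0$ is therefore degenerate. Restart at a degenerate instant. Up to scaling, only two nonzero solutions of \eqref{eq:sys} occur, each on a set of $\xi$ of positive measure. They are $(f_1,g_1)$, starting from $(1,0)$, and $(f_2,g_2)$, starting from $(0,1)$. For small $\tau>0$ we have $f_1g_1<0$ if $\beta(\tau)>0$, and $f_2g_2>0$ if $\alpha(\tau)>0$. Thus degenerate instants are isolated from the right, and there are only countably many.

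Finally, $\int K$ is bounded by H\"older's inequality. By \eqref{eq:JHK}, so is $\frac\alpha r\int H-\frac\beta s\int J$. Since $\alpha+\beta=\tau$, it follows that $\alpha\to\infty$.
\end{proof}

\begin{proposition}[Uniqueness of the admissible pair]\label{prop:pair}
There is only one normalised admissible pair.
\end{proposition}

\begin{proof}
By restarting, it is enough to show that two such pairs trace the same curve in the $(\alpha,\beta)$-plane near the origin.

\emph{The degenerate case.} Suppose that $\tau=0$ is degenerate. Let $(f_i,g_i)$ be as in the previous proof, and put $\kappa=\int H/\int J$. The two conservation laws and the condition $G=0$ read
\[
f_1^r+\kappa|f_2|^r=1,\qquad |g_1|^s+\kappa g_2^s=\kappa,\qquad f_1^{r-1}g_1\ps=-\kappa f_2\pr g_2^{s-1}
\]
for small $\tau$. They express $f_1,g_1,g_2$ in terms of $f_2$. In particular,
\[
g_2^{-s}=1+\Big(\frac{\kappa|f_2|^r}{1-\kappa|f_2|^r}\Big)^{r-1}.
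\]
The relations $\mathrm d\alpha=rg_2^{1-s}\diff f_2$ and $\mathrm d\beta=-sf_1^{1-r}\diff g_1$ now determine first $f_2$, and then $\beta$, as functions of $\alpha$.

\emph{A new parameter.} From now on $\tau=0$ is not degenerate and, by duality, $r\ge2$. Consider one normalised admissible pair. For small $\tau$, let $p(\eta,\tau)$ and $J(\eta,\tau)$ belong to the solution starting from $(1,\eta)\in\Sigma_1$. The Riccati equation \eqref{eq:ricp} is $C^1$ in $p$. Its variational equation $(p_\eta)'=-p\ps\alpha'p_\eta$ gives
\[
p_\eta=1/J.
\]
So $p(\cdot,\tau)$ has exactly one zero $\sigma(\tau)\in(-1,1)$, and $\sigma$ is Lipschitz with $\sigma(0)=0$. Differentiating $p(\sigma(\tau),\tau)=0$ at Lebesgue points of $\alpha'$ and $\beta'$, we obtain $s\sigma'=J(\sigma,\tau)\beta'$. This is positive almost everywhere by Lemma \ref{lem:sign}. Hence $\sigma$ has an absolutely continuous inverse, and we may use $\sigma\in[0,\varepsilon]$ as the parameter. With $\ell=\log J$ we then have
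\begin{equation}\label{eq:hodo}
\begin{gathered}
p(\eta,\sigma)=(\eta-\sigma)\,k(\eta,\sigma),\qquad k(\eta,\sigma)=\int_0^1\exp\big(-\ell(\sigma+\lambda(\eta-\sigma),\sigma)\big)\diff\lambda,\\
\ell(\eta,\sigma)=\int_0^\sigma p(\eta,\cdot)\ps\diff\alpha,\qquad \frac{\mathrm d\beta}{\mathrm d\sigma}=s\exp\big(-\ell(\sigma,\sigma)\big).
\end{gathered}
\end{equation}

Do this for both pairs, now labelled $1$ and $2$, and let $\delta$ denote the difference of corresponding quantities at equal $\sigma$. Put
\[
D=\max_{[0,\varepsilon]}|\delta\alpha|,\qquad N=\max_{[-1,1]\times[0,\varepsilon]}|\delta\ell|.
\]
Below, $C$ is independent of $\varepsilon$, and $o(1)$ tends to zero with $\varepsilon$, uniformly in $|\eta|\le1$ and $0\le\sigma\le\varepsilon$.

\emph{Data in $\Sigma_1$.} We have $k_i=1+o(1)$ and $|\delta k|\le CN$. The factor $\eta-\sigma$ in \eqref{eq:hodo} is common to both solutions, so
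\[
|\delta(p\ps)|=|\eta-\sigma|^{s-1}|\delta(k^{s-1})|\le CN,
\]
although $z\mapsto z\ps$ need not be Lipschitz. Integration by parts gives
\[
\delta\ell=\int_0^\sigma\delta(p\ps)\diff\alpha_1+p_2\ps\,\delta\alpha-\int_0^\sigma\delta\alpha\diff\big(p_2\ps\big).
\]
By \eqref{eq:ricp}, $p_2\ps$ is monotone in $\sigma$. It equals $\eta\ps+o(1)$, so its variation is $o(1)$. Therefore $\delta\ell=\eta\ps\delta\alpha+o(1)(N+D)$. For small $\varepsilon$ this gives $N\le2D$ and, by \eqref{eq:hodo},
\[
\delta\ell=\eta\ps\delta\alpha+o(1)D,\qquad \delta k=-\tfrac1s\eta\ps\delta\alpha+o(1)D.
\]
Since $V=(\eta-\sigma)\ps k^{s-1}\exp\ell$, we conclude that
\begin{equation}\label{eq:dV1}
\delta V=\eta\ps\big((s-1)\delta k+\delta\ell\big)+o(1)D=\tfrac1s|\eta|^{2s-2}\delta\alpha+o(1)D.
\end{equation}

\emph{Data in $\Sigma_2$.} The last equation of \eqref{eq:hodo} shows that $|\mathrm d\beta_i/\mathrm d\sigma|\le C$ and $|\mathrm d(\delta\beta)/\mathrm d\sigma|\le CD$. For the solutions starting from $(\eta,1)$, equation \eqref{eq:ricq} gives
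\[
r\,\delta q=\delta\alpha+\int_0^\sigma\delta(|q|^r)\diff\beta_1+\int_0^\sigma|q_2|^r\diff(\delta\beta),
\]
whence $r\,\delta q=\delta\alpha+o(1)D$. As $r\ge2$, the function $z\mapsto z\pr$ is $C^1$. The other two identities in \eqref{eq:ricq} then yield $\delta\log H=o(1)D$ and
\begin{equation}\label{eq:dV2}
\delta V=\tfrac1s|\eta|^{r-2}\delta\alpha+o(1)D,
\end{equation}
with $|\eta|^0=1$ when $r=2$.

\emph{Conclusion.} We scale \eqref{eq:dV1} and \eqref{eq:dV2} to the actual data and integrate in $\xi$:
\[
0=\delta G(\sigma)=\frac{\delta\alpha(\sigma)}s\int|f_0|^{r-2}|g_0|^{2s-2}\diff\xi+o(1)D\int\rho(\xi,0)\diff\xi.
\]
The first integral is positive because $\tau=0$ is not degenerate. Hence $D\le o(1)D$, and $D=N=0$ for small $\varepsilon$. By \eqref{eq:hodo}, also $\delta\beta=0$.
\end{proof}

\begin{theorem}[The multiplier]\label{thm:mult}
There is exactly one $c\in L^1_\loc[0,\infty)$ for which the pair $\big(t,-s\int_0^tc\big)$ is admissible. It is negative almost everywhere.
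\end{theorem}

\begin{proof}
Take the pair of Lemma \ref{lem:pair}. By Lemma \ref{lem:sign}, $\alpha$ is a bijection of $[0,\infty)$ with locally absolutely continuous inverse. Using $t=\alpha$ as the parameter gives $c=-\beta'/(s\alpha')<0$. Conversely, any $c$ as in the statement is nonpositive by Lemma \ref{lem:sign}. The parameter $\tau=t-s\int_0^tc$ then normalises the pair, and Proposition \ref{prop:pair} applies.
\end{proof}

\section{Conservative weak solutions}\label{sec:weak}

If $u_0=0$, then \eqref{eq:energy} forces $u=0$, and \eqref{eq:weak} forces $c=0$. Otherwise we apply Theorem \ref{thm:mult} with $f_0=1$ and $g_0=p_0$, and define
\begin{equation}\label{eq:XU}
X(\xi,t)=\int_0^\xi J,\qquad U(\xi,t)=\int_0^\xi V,\qquad u(X(\xi,t),t)=U(\xi,t).
\end{equation}

\begin{theorem}[Global existence]\label{thm:exist}
Let $1<r<\infty$ and $u_0\in W^{1,r}_0(0,1)$. There is a conservative weak solution, given by \eqref{eq:XU} when $u_0\neq0$. It satisfies $\int|u_x|^r\le E$ for all $t$, with equality for all but countably many $t$.
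\end{theorem}

\begin{proof}
Since $\int J=1$, the function $X(\cdot,t)$ is nondecreasing and maps $[0,1]$ onto itself. Also $X_t=U$, $U(0,t)=U(1,t)=0$ and $U(\cdot,0)=u_0$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
|U(\xi,t)-U(\xi',t)|\le E^{1/r}|X(\xi,t)-X(\xi',t)|^{1/s}.
\end{equation}
So $u$ is well defined. It is continuous because $X$ and $U$ are continuous and $[0,1]$ is compact.

After a zero of $f(\xi,\cdot)$ in $[0,T]$, the solution of \eqref{eq:sys} is a scaling of the one starting from $(0,1)$. Hence $f$ does not vanish again for a time $d>0$ that depends only on $r$, $T$ and $c$. It follows that
\[
\sum_{0\le t\le T}\big|\{\xi:f(\xi,t)=0\}\big|\le1+T/d.
\]
Outside a countable set of times, $J>0$ almost everywhere and $X(\cdot,t)$ has an absolutely continuous inverse. At such times
\begin{equation}\label{eq:dict}
(u_x\circ X)J=V,\qquad(p\circ X)J=K,\qquad(e\circ X)J=H,
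\end{equation}
so $\int e=E$. At the remaining times $\int e\le E$ by lower semicontinuity. Finally, by \eqref{eq:JHK},
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\psi(X,t)K\diff\xi&=\int\big((\psi_t+U\psi_x)K+\psi\,(H/r+cJ)\big)\diff\xi,\\
\frac{\mathrm d}{\mathrm dt}\int\psi(X,t)H\diff\xi&=\int\big((\psi_t+U\psi_x)H+sc\,\psi V\big)\diff\xi.
\end{align*}
Integrating in time and using \eqref{eq:dict} gives \eqref{eq:weak} and \eqref{eq:energy}.
\end{proof}

For uniqueness we must recover \eqref{eq:sys} from the weak formulation. We select characteristics with the energy variable of Bressan, Chen and Zhang \cite{BCZ}, and we integrate over thin strips along them as Dafermos does in \cite{D}.

\begin{theorem}[Uniqueness]\label{thm:unique}
For $1<r<\infty$ and $u_0\in W^{1,r}_0(0,1)$, the conservative weak solution and its multiplier are unique.
\end{theorem}

\begin{proof}
Let $u_0\ne0$, and let $u$ be any conservative weak solution, with multiplier $c$. Test functions independent of $x$ show that $\int e=E$ for almost every $t$. Extend $u,p,e$ by zero to $x\in\R$, and put $F=\int_{-\infty}^xe$ and $\Pi=\int_{-\infty}^xp$. Taking $\psi=\int_x^\infty\chi$ in \eqref{eq:weak} and \eqref{eq:energy}, with $\chi$ a test function, we find
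\begin{equation}\label{eq:prim}
F_t+ue=scu,\qquad\Pi_t+up=R:=F/r+c\min(\max(x,0),1),
\end{equation}
with initial values $F_0,\Pi_0$ given by $u_0$. After a change on a null set of times, $F$ and $\Pi$ are locally absolutely continuous in $t$ with values in $L^1_\loc(\R)$. As $\Pi$ is uniformly H\"older continuous in $x$, it is jointly continuous.

\emph{Step 1: selection of characteristics.} For almost every $t$, the function $Z=x+F$ is an absolutely continuous bijection from $[0,1]$ to $[0,1+E]$ with $Z_x=1+e$. Let $\hat x(y,t)$ be its inverse, and set $\hat u=u(\hat x,t)$. Since $|u_x|$ and $|p|$ are at most $1+e$, the functions $\hat x$, $\hat u$, $F(\hat x,t)$ and $\Pi(\hat x,t)$ are $1$-Lipschitz in $y$. By \eqref{eq:prim}, $Z_t=(1+sc)u-uZ_x$. For $\chi\in C_c^\infty(0,1+E)$ and $\Psi(z)=\int_z^{1+E}\chi$ we obtain
\[
\frac{\mathrm d}{\mathrm dt}\int_0^{1+E}\chi\hat x\diff y=\frac{\mathrm d}{\mathrm dt}\int\Psi(Z)\diff x=-\int\chi(Z)Z_t\diff x=\int_0^{1+E}\chi\big(\hat u-(1+sc)\hat u\hat x_y\big)\diff y.
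\]
Thus
\begin{equation}\label{eq:xhat}
\hat x_t+(1+sc)\hat u\,\hat x_y=\hat u.
\end{equation}
In particular, $\hat x$ extends to all $t$, with the correct initial value, as a Lipschitz function of $y$ and $\tilde t=\int_0^t(1+|c|)$. The field $(1+sc)\hat u$ vanishes at $y=0$ and $y=1+E$, and has Lipschitz constant at most $|1+sc|$. Its flow is therefore a locally bi-Lipschitz change of the variables $(y,\tilde t)$, under which the chain rule holds almost everywhere.

Let $Y(\xi,t)$ be the trajectory starting at $\xi+F_0(\xi)$. For the rest of this proof, put $X=\hat x(Y,t)$ and $U=u(X,t)$. By \eqref{eq:xhat}, first for almost every $\xi$ and then for all $\xi$ by continuity,
\begin{equation}\label{eq:XY}
X=\xi+\int_0^tU,\qquad Y-X=F_0(\xi)+\int_0^tscU.
\end{equation}
Moreover $X(0,t)=0$ and $X(1,t)=1$, and $Y-X=F(X,t)$ for almost every $t$. The function $Y$ is absolutely continuous in $\xi$, with
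\begin{equation}\label{eq:Yxi}
C_T^{-1}(1+e_0)\le Y_\xi\le C_T(1+e_0),\qquad 0\le t\le T.
\end{equation}

\emph{Step 2: the equation along a characteristic.} Fix $\xi$. The curve $X(\xi,\cdot)$ is $C^1$, and \eqref{eq:prim} gives
\[
\frac{\mathrm d}{\mathrm dt}\,\frac1\varepsilon\int_X^{X+\varepsilon}\Pi\diff x=\frac1\varepsilon\int_X^{X+\varepsilon}R\diff x+\frac1\varepsilon\int_X^{X+\varepsilon}\big(u(X,t)-u(x,t)\big)p\diff x.
\]
By H\"older's inequality, the modulus of the last term is at most
\[
\frac1\varepsilon\int_X^{X+\varepsilon}|u_x|\diff x\int_X^{X+\varepsilon}|p|\diff x\le\int_X^{X+\varepsilon}e\diff x.
\]
For almost every $t$ this is bounded by $E$ and tends to zero with $\varepsilon$. Dominated convergence yields
\begin{equation}\label{eq:Pi}
\Pi(X,t)=\Pi_0(\xi)+\int_0^t\Big(\frac{Y-X}r+cX\Big).
\end{equation}

\emph{Step 3: recovery of the planar system.} Define
\[
V=U_\xi,\qquad J=1+\int_0^tV,\qquad H=e_0+\int_0^tscV,\qquad K=p_0+\int_0^t(H/r+cJ).
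\]
Since $|V|\le Y_\xi$, Fubini's theorem and \eqref{eq:XY}--\eqref{eq:Pi} identify $J,H,K$ with the $\xi$-derivatives of $X$, $Y-X$ and $\Pi(X,t)$. By the chain rule, \eqref{eq:dict} holds for almost every $(\xi,t)$. Hence, for almost every $\xi$, the continuous curve $t\mapsto(J,H,K)$ lies in the cone
\[
J\ge0,\qquad H\ge0,\qquad|K|=J^{1/r}H^{1/s},
\]
and by \eqref{eq:Yxi} it avoids the vertex. The map $(f,g)\mapsto(|f|^r,|g|^s,fg)$ is a double covering of the punctured cone by the punctured plane. Lift the curve, starting from $(1,p_0(\xi))$. By \eqref{eq:dict}, $V=f\pr g\ps$ for almost every $t$.

Where $f\ne0$, we differentiate $f=\pm J^{1/r}$ and $g=K/f$. Where $g\ne0$, we differentiate $g=\pm H^{1/s}$ and $f=K/g$. In both cases we find $rf_t=g\ps$ and $g_t=cf\pr$. Furthermore, $\int f\pr g\ps=U(1,t)-U(0,t)=0$ for almost every $t$, and so for every $t$ by continuity. Therefore $c$ is the function in Theorem \ref{thm:mult}, and $u$ is given by \eqref{eq:XU}.
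\end{proof}

\begin{theorem}[Continuous dependence]\label{thm:stab}
If $u_0^n\to u_0$ in $W^{1,r}_0$, then the conservative solutions satisfy $u^n\to u$ locally uniformly. Moreover, $u^n(\cdot,t)\to u(\cdot,t)$ in $W^{1,r}_0$ for all but countably many $t$.
\end{theorem}

\begin{proof}
For $u_0=0$ this follows from the energy bound. Otherwise, every subsequence has a further subsequence along which the normalised pairs $(\alpha_n,\beta_n)$ converge locally uniformly, and $(u^n_0)'\to u_0'$ almost everywhere with a majorant in $L^r$. By Lemma \ref{lem:flow} and dominated convergence, $J_n$ and $V_n$ converge in $L^1$, locally uniformly in $\tau$. The limiting pair is therefore admissible for $u_0$, and Proposition \ref{prop:pair} identifies it.

Since $\alpha_n^{-1}\to\alpha^{-1}$ locally uniformly, $X_n\to X$ and $U_n\to U$ locally uniformly in $(\xi,t)$. Together with \eqref{eq:holder}, this gives $u^n\to u$ locally uniformly. At a time when $\int|u_x|^r=E$, we have $u^n_x\rightharpoonup u_x$ in $L^r$ and $\limsup\|u^n_x\|_r\le\|u_x\|_r$. The convergence is then strong by uniform convexity.
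\end{proof}

\section{Piecewise linear solutions and blow-up}\label{sec:linear}

We first show that the solutions of \cite{CDP} are global and approximate all others.

\begin{theorem}[Continuation and approximation]\label{thm:linear}
Let $1<r<\infty$.
\begin{enumerate}
\item If $u_0\in W_0^{1,r}$ is piecewise linear with nodes $0=\xi_0<\dots<\xi_{n+1}=1$, then $u(\cdot,t)$ is piecewise linear for all $t\ge0$, with nodes $Q_i=X(\xi_i,t)$. The nodes collide only finitely often in each bounded time interval. Let $w_i$ be the slope on $(Q_i,Q_{i+1})$ and $P_i=w_{i-1}\pr-w_i\pr$. Between collisions,
\begin{equation}\label{eq:ham}
\dot Q_i=u(Q_i,t),\qquad\dot P_i=\frac{r-1}r\big(|w_i|^r-|w_{i-1}|^r\big),\qquad i=1,\dots,n.
\end{equation}
\item Let $u_0\in W^{1,r}_0$ be arbitrary, and let $u_0^n$ be its piecewise linear interpolants on meshes whose size tends to zero. Then the solutions $u^n$ converge to $u$ in the sense of Theorem \ref{thm:stab}.
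\end{enumerate}
\end{theorem}

\begin{proof}
In (1), $f$ and $g$ are independent of $\xi$ on each cell, so $X$ and $U$ are affine there. A collision is a zero of one of the finitely many values of $f$, and these zeros were shown to be separated in the proof of Theorem \ref{thm:exist}. Subtracting the Riccati equations \eqref{eq:ricp} for adjacent cells gives \eqref{eq:ham}. In (2), $(u_0^n)'$ is the cell average of $u_0'$, so it converges to $u_0'$ in $L^r$.
\end{proof}

Equations \eqref{eq:ham} are Hamilton's equations for the Hamiltonian of \cite[\S4]{CDP}. (The general formula for $\dot P_i$ is printed there with the opposite sign.)

Now let $u_0\ne0$ be Lipschitz, and set
\[
M=\esssup u_0'>0,\qquad m=-\essinf u_0'>0,\qquad \gamma=-c,\qquad\Gamma(t)=\int_0^t\gamma.
\]
The blow-up time $T_r$ is the supremum of those $T$ for which $u_x$ is bounded on $(0,1)\times[0,T]$. On the line it equals $r/m$ \cite{CDP,BLM}.

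The one point solution of \cite[\S6]{CDP} will be extremal. Initially it has slope $M$ to the left of the node $Q=m/(m+M)$ and slope $-m$ to the right. Conservation of energy gives $\dot Q^r\big(Q^{1-r}+(1-Q)^{1-r}\big)=E$, and blow-up occurs when $Q$ reaches $1$. This happens at time
\begin{equation}\label{eq:tent}
\mathcal T=\Big(\frac{m+M}{mM(m^{r-1}+M^{r-1})}\Big)^{1/r}\int_{m/(m+M)}^1\big(y^{1-r}+(1-y)^{1-r}\big)^{1/r}\diff y.
\end{equation}

\begin{theorem}[Optimal bounds for the blow-up time]\label{thm:blow}
For every $1<r<\infty$ and every nonzero $u_0\in W^{1,\infty}_0$,
\[
\mathcal T\le T_r<r/m.
\]
Neither bound can be improved, for any values of $r$, $m$ and $M$. Moreover, with $z_r=(m^{r-1}+M^{r-1})^{1/(r-1)}$,
\begin{equation}\label{eq:lip}
\|u_x(\cdot,t)\|_\infty\le\frac{z_r}{1-z_rt/r}\qquad\text{for }0\le t<r/z_r.
\end{equation}
\end{theorem}

Here $W^{1,\infty}_0$ denotes the Lipschitz functions that vanish at both endpoints.

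\begin{proof}
Let $a$ and $-b$ solve the Riccati equation \eqref{eq:ricp} with $a(0)=M^{r-1}$ and $b(0)=m^{r-1}$, so that
\[
\dot a=-|a|^s/s-\gamma,\qquad\dot b=b^s/s+\gamma.
\]
Solutions of this equation are continuous increasing functions of their initial values. As long as $b$ is finite, $a$ and $-b$ are therefore the essential supremum and infimum of $p$, and $J$ is bounded above and away from zero. Put $w=u_x\circ X$. Since $\int wJ=0$ and $b>0$, we have $a>0$. Thus $T_r$ is the blow-up time of $b$. From $\dot a\le-\gamma$ and $\frac{\mathrm d}{\mathrm dt}b^{1-s}<-1/r$ we obtain
\begin{equation}\label{eq:upper}
\Gamma(t)\le M^{r-1},\qquad T_r<t+r\,b(t)^{1-s}\qquad(0\le t<T_r).
\end{equation}
Taking $t=0$ gives $T_r<r/m$. The inequality $\frac{\mathrm d}{\mathrm dt}(a+b)\le(a+b)^s/s$ gives \eqref{eq:lip}.

To see that $r/m$ is optimal, let $u_0'$ equal $M$ and $-m$ on two short intervals and vanish elsewhere, so that $E$ is arbitrarily small. The equation for $K$ in \eqref{eq:JHK} gives $\Gamma(t)\le Et/r+2E^{1/s}$. Since $b(t)\le m^{r-1}+\Gamma(r/m)+\int_0^tb^s/s$, we have $T_r\ge r\big(m^{r-1}+\Gamma(r/m)\big)^{1-s}$. This tends to $r/m$ as $E\to0$.

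It remains to prove the lower bound. By Lemma \ref{lem:sign} and \eqref{eq:Vprime}, for almost every $t<T_r$,
\[
s(s-1)\gamma\int_{\{w\ne0\}}|w|^{2-r}J=\int w^2J.
\]
Let $I=\int w_+J=\int w_-J$. The integral on the right is at most $(a^{s-1}+b^{s-1})I$, and the one on the left is at least $(a^{-1}+b^{-1})I$. Hence
\[
\gamma\le\gamma_*(a,b):=\frac{a^{s-1}+b^{s-1}}{s(s-1)(a^{-1}+b^{-1})},
\]
with equality for one point solutions.

Regard \eqref{eq:tent} as a function of $(a,b)$ through $M=a^{s-1}$ and $m=b^{s-1}$. With $Q=m/(m+M)$ and $h(y)=\big(y^{1-r}+(1-y)^{1-r}\big)^{1/(1-r)}$, it reads
\[
\mathcal T(a,b)=(a+b)^{1-s}\,\Theta(Q),\qquad\Theta(Q)=h(Q)^{-1/r}\int_Q^1h^{-1/s}\diff y.
\]
The function $h$ is a multiple of a power mean with negative exponent. It is therefore concave, and $h(1)=0$. Consequently
\[
-h'(Q)\int_Q^1h^{-1/s}\diff y\le-\int_Q^1h'h^{-1/s}\diff y=r\,h(Q)^{1/r},
\]
which is equivalent to $\Theta'\le0$. So $\mathcal T_b-\mathcal T_a\le0$. Along a one point solution, $\mathcal T(a,b)$ decreases at unit rate and $\gamma=\gamma_*$. Along our solution it follows that
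\[
\frac{\mathrm d}{\mathrm dt}\mathcal T(a,b)=-1+(\gamma-\gamma_*)(\mathcal T_b-\mathcal T_a)\ge-1.
\]
The upper bound, applied to one point solutions, shows that $\mathcal T(a,b)<rb^{1-s}$, and this tends to zero as $t\uparrow T_r$. Integration gives $\mathcal T(a(0),b(0))\le T_r$.
\end{proof}

\begin{remark}[The local energy law is needed]
At time $\mathcal T$ the one point solution vanishes identically, and $p\to0$ in $L^1$ from both sides. Just afterwards it is negative on $(0,1)$. Replacing it by $-u(1-x,t)$ for $t>\mathcal T$ gives a different solution of \eqref{eq:weak}, with $\int e=E$ for almost every $t$. So Theorem \ref{thm:unique} fails, for every $r$, if \eqref{eq:energy} is weakened to conservation of the total energy.
\end{remark}

\section{The limit $r\to\infty$}\label{sec:limit}

Let $u_0\in W^{1,\infty}_0$ and $w_0=u_0'$. For $\theta\ge0$ and $|\lambda|\le\theta$ define
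\[
S_{\theta,\lambda}(z)=\begin{cases}z,&z>\theta,\\ \lambda,&z=\theta,\\ \min(z,-\theta),&z<\theta.\end{cases}
\]
Let $\mathcal C\subset L^1(0,1)$ be the set of all functions $S_{\theta,\lambda}\circ w_0$. We have $S_{\theta,\lambda}\ge S_{\theta',\lambda'}$ if $\theta<\theta'$, or if $\theta=\theta'$ and $\lambda\ge\lambda'$. So $\mathcal C$ is totally ordered, and its largest element is $w_0$.

\begin{definition}[The $\infty$-Hunter-Saxton equation]
Let $w\in C([0,\infty);L^1)$ be bounded on bounded time intervals, and put $J=\exp\int_0^tw$. Suppose that
\begin{equation}\label{eq:inf}
w(\cdot,t)\in\mathcal C\quad\text{and}\quad\int wJ\diff\xi=0\qquad\text{for all }t\ge0.
\end{equation}
Then the function $u$ defined by \eqref{eq:XU}, with $V=wJ$, is called a solution of the $\infty$-HS equation with initial value $u_0$.
\end{definition}

As before, $w=u_x\circ X$ and $\int J=1$. Conditions \eqref{eq:inf} force $w(\cdot,0)=w_0$. They also force $\theta\le\esssup w_0$, since otherwise $w<0$. Hence $|w|\le\|w_0\|_\infty$.

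\begin{lemma}[Stability]\label{lem:chain}
For $i=1,2$, let $w_i\in C([0,T];L^1)$ satisfy $|w_i|\le\Lambda$ and $\int w_iJ_i=0$, where $J_i=\exp\int_0^tw_i$. Suppose that the $L^1$ distance from $w_i(t)$ to $\mathcal C$ is less than $\varepsilon$ for all $t$. Then $\|w_1(t)-w_2(t)\|_1\le C(\Lambda,T)\varepsilon$ on $[0,T]$.
\end{lemma}

\begin{proof}
Fix $t$ and choose $v_i\in\mathcal C$ within $\varepsilon$ of $w_i(t)$. The difference $v_1-v_2$ has one sign, and $|\log J_i|\le\Lambda T$. Hence
\[
\|w_1-w_2\|_1\le2\varepsilon+C\Big|\int(v_1-v_2)J_1\Big|\le C\varepsilon+C\Big|\int(w_1-w_2)J_1\Big|.
\]
The last integral equals $\int w_2(J_2-J_1)$, whose modulus is at most $C\int_0^t\|w_1-w_2\|_1$. Gronwall's inequality completes the proof.
\end{proof}

\begin{theorem}[Convergence]\label{thm:limit}
For every $u_0\in W^{1,\infty}_0$, the $\infty$-HS equation has exactly one solution $u$. Let $r_n\in(1,\infty]$ tend to $\infty$, and let $u^n$ solve the $r_n$-HS equation with data $u_0^n$. Assume that either
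\begin{enumerate}
\item $u_0^n=u_0$ for all $n$, or
\item $u_0^n$ is bounded in $W^{1,\infty}_0$, $u^n_0\to u_0$ in $W^{1,1}$, and $|\{u_0'=z\}|=0$ for every $z>0$.
\end{enumerate}
Then $u^n\to u$ in $C([0,T];W^{1,\nu}_0)$ for all finite $T$ and $\nu$.
\end{theorem}

\begin{proof}
Suppose first that all $r_n$ are finite, and let $w_n$ be the slope of $u^n$ along its flow. By \eqref{eq:lip}, there is $\Lambda$ such that $|w_n|\le\Lambda$ on $[0,T]$ for large $n$. We claim that, for any $t_n\in[0,T]$, a subsequence of $w_n(t_n)$ converges in $L^1$ to an element of $\mathcal C$.

Write the Riccati equation as $\dot p=-(w/s)p-\gamma$ and integrate it as a linear equation. This gives
\[
w_n(t_n)^{\langle r_n-1\rangle}=k_n\,w_n(0)^{\langle r_n-1\rangle}-l_n\,\theta_n^{\,r_n-1},\qquad\theta_n=\Gamma_n(t_n)^{1/(r_n-1)},
\]
where $k_n$ and $l_n$ are functions of $\xi$ with values between $\exp(-\Lambda T)$ and $\exp(\Lambda T)$. By \eqref{eq:upper}, $\theta_n\le\Lambda$. Pass to a subsequence along which $\theta_n\to\theta$ and $w_n(0)\to w_0$ almost everywhere. Taking roots, we find almost everywhere that
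\begin{equation}\label{eq:roots}
\begin{aligned}
w_n(t_n)&\to w_0&&\text{on }\{|w_0|>\theta\},\\
w_n(t_n)&\to-\theta&&\text{on }\{-\theta\le w_0<\theta\},\\
\limsup|w_n(t_n)|&\le\theta&&\text{on }\{w_0=\theta\}.
\end{aligned}
\end{equation}
In case (1), $w_n(t_n)$ is constant on $\{w_0=\theta\}$, and along a further subsequence these constants converge to some $\lambda\in[-\theta,\theta]$. In case (2), either that set is null or $\theta=0$. This proves the claim.

It follows that the distance from $w_n(t)$ to $\mathcal C$ tends to zero uniformly on $[0,T]$. By Lemma \ref{lem:chain}, $w_n$ is a Cauchy sequence in $C([0,T];L^1)$. By the claim, its limit $w$ satisfies \eqref{eq:inf}. Case (1) therefore gives existence, and Lemma \ref{lem:chain} gives uniqueness. If $r_n=\infty$, then $w_n(t_n)=S_{\theta_n,\lambda_n}\circ w_n(0)$ with $\theta_n$ bounded. So \eqref{eq:roots} holds directly and the same argument applies.

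Finally, $X_n\to X$ and $U_n\to U$ uniformly, and hence $u^n\to u$ uniformly. If $t_n\to t$, then $u^n_x(\cdot,t_n)\rightharpoonup u_x(\cdot,t)$ in $L^2$, and the squared norms $\int w_n^2J_n$ converge to $\int w^2J$. The convergence is therefore strong in $L^2$, and by boundedness in every $L^\nu$.
\end{proof}

Case (2) covers piecewise linear interpolants of data such as $\sin2\pi x$, with no relation between the mesh size and $r_n$. We now turn to the properties of the limit. For each $t$ we choose $\theta(t)$ and $\lambda(t)$ with $w(\cdot,t)=S_{\theta(t),\lambda(t)}\circ w_0$.

\begin{theorem}[Properties of the limit]\label{thm:props}
Let $u_0\in W^{1,\infty}_0$ be nonzero, let $L=\|u_0'\|_\infty$, and let $u$ solve the $\infty$-HS equation, with flow $X$.
\begin{enumerate}
\item $\|u_x(\cdot,t)\|_\infty=L$ for all $t\ge0$.
\item $X$ is a minimising geodesic for all time. That is, if the flow of $v\in L^1(0,T;W^{1,\infty}_0)$ joins the identity to $X(\cdot,T)$, then $\int_0^T\|v_x\|_\infty\diff t\ge LT$.
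\item For every $t>0$, $\theta(t)>0$ and $u(\cdot,t)\notin C^1$. Moreover, $\theta(t)\to M$ as $t\to\infty$.
\item The blow-up times of the $r$-HS solutions with data $u_0$ satisfy $T_r/r\to1/L$ as $r\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
For finite $r$, the slope decreases along characteristics before blow-up. So $w$ is nonincreasing in $t$, and consequently
\begin{equation}\label{eq:frozen}
J(\xi,t)=\exp(tw_0(\xi))\qquad\text{wherever }w(\xi,t)=w_0(\xi).
\end{equation}
This applies in particular on $\{|w_0|>\theta(t)\}$.

(1) We know that $|w|\le L$. If $\theta(t)<L$, then $w=w_0$ on $\{|w_0|>\theta(t)\}$. If $\theta(t)=L$, then $w=-L$ on $\{w_0<0\}$. In both cases the norm equals $L$.

(2) Let $\tilde J$ be the Jacobian of the flow of $v$. Then $|\partial_t\log\tilde J|\le\|v_x\|_\infty$ and $\int\tilde J=1$. If $\theta(T)<L$, then $\|\log J(\cdot,T)\|_\infty=LT$ by \eqref{eq:frozen}, and the claim follows.

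Suppose that $\theta(T)=L$. Then $M=L$, and the set $A=\{w_0=M\}$ satisfies $0<|A|<1$. Put $y=\int_AJ$ and $\tilde y=\int_A\tilde J$. Integrating over $A$ and over its complement, we find
\[
|\dot{\tilde y}|\le\|v_x\|_\infty\min(\tilde y,1-\tilde y).
\]
At each time, either $w=L$ on $A$ or $w=-L$ off $A$. Hence $\dot y\ge L\min(y,1-y)$. Since $y$ and $\tilde y$ have the same values at $0$ and at $T$,
\[
LT\le\int_{y(0)}^{y(T)}\frac{\mathrm dz}{\min(z,1-z)}\le\int_0^T\|v_x\|_\infty\diff t.
\]

(3) If $\theta(t)=0$ for some $t>0$, then \eqref{eq:frozen} and Jensen's inequality give $\int J>1$, which is false. So $u_x$ takes both signs but takes at most one value in $(-\theta(t),\theta(t))$, and it cannot be continuous. If $\theta(t)\le z<M$ with $z>0$, then \eqref{eq:frozen} gives $|\{w_0>z\}|\exp(tz)\le1$. This fails for large $t$.

(4) By \eqref{eq:lip}, $T_r/r\ge1/z_r$, and $z_r\to L$. For the converse, fix $t$. On $\{w_0<0\}$ we have $w=\min(w_0,-\theta(t))$. Since the slopes converge in $L^1$, the function $b$ in \eqref{eq:upper} satisfies $\liminf_{r\to\infty}b(t)^{s-1}\ge\max(m,\theta(t))$. So $\limsup T_r/r\le1/\max(m,\theta(t))$. Now let $t\to\infty$.
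\end{proof}

Part (3) accounts for the corners seen at large $r$ in the computations of \cite[\S6]{CDP}. Part (4) shows that on the interval the largest positive slope can govern blow-up, which it never does on the line.

\begin{remark}[Comparison with the formal limit]
The limiting system proposed at the end of \cite[\S4]{CDP} keeps the dominant one of the two numbers $w_{i-1}$ and $-w_i$ constant at each node, and convergence to that system was left open. For one node it agrees with \eqref{eq:inf}. For two nodes it does not. Take the slopes $-1,-2,3$ on three equal cells. In the limit the first two slopes are $\min(-1,-\theta(t))$ and $\min(-2,-\theta(t))$, and both tend to $-3$. The modulus of the dominant number at the first node thus changes from $2$ to $3$.
\end{remark}

Finally, the condition on level sets in Theorem \ref{thm:limit}(2) is necessary as well as sufficient.

\begin{proposition}[Discontinuity of the limiting flow]
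If $|\{u_0'=z\}|>0$ for some $z>0$, then there are data $u_0^n\to u_0$ in $W^{1,\infty}_0$ whose $\infty$-HS solutions do not converge locally uniformly to $u$.
\end{proposition}

\begin{proof}
On $A=\{w_0=z\}$ the slope $w$ is a continuous function of $t$ alone. It starts at $z$, and it cannot stay above $z/2$ because $\int J=1$. So $z/2\le w\le3z/4$ on $A\times[t_1,t_3]$ for some $t_1<t_3$. Fix $t_2\in(t_1,t_3)$. Split $A$ into two sets $A_\pm$ of equal measure, and change $w_0$ to $z\pm1/n$ on $A_\pm$.

If $\theta_n(t_2)<z+1/n$, then by monotonicity in time $w_n\ge z$ on $A_+\times[t_1,t_2]$. Otherwise $w_n\le-z$ on $A_-\times[t_2,t_3]$. The Jacobians are constant in $\xi$ on $A_\pm$, so $J_n$ cannot converge weakly to $J$ at all three times $t_1,t_2,t_3$. But $u$ is Lipschitz in $x$, so locally uniform convergence of $u^n$ would imply $X_n\to X$, and hence $J_n\rightharpoonup J$.
\end{proof}

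\section{Summary and outlook}\label{sec:outlook}

We have shown that the $r$-HS equation on an interval is globally well posed in its energy space, in the class of conservative solutions, for every $1<r<\infty$. Piecewise linear solutions converge to these solutions both before and after blow-up. Among data with given extreme slopes, the one point solution blows up first. As $r\to\infty$, solutions with fixed Lipschitz data converge to the solution of \eqref{eq:inf}, which is a minimising $W^{1,\infty}$ geodesic for all time.

Our convergence proofs use compactness and give no rate. It would be interesting to turn the argument of Proposition \ref{prop:pair} into a quantitative stability estimate, and so obtain error bounds for the piecewise linear approximation. We have also not considered dissipative continuations, or the behaviour of conservative solutions as $t\to\infty$.

\end{document}
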